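\documentclass[11pt]{amsart}

\usepackage{amssymb}

\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\z{\zeta}
\def\vp{\varphi}
\def\ov{\overline}
\def\MS{M\"untz--Sz\'asz}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{definition}{Definition}

\begin{document}

\title[The M\"untz--Sz\'asz problem for the Bergman space]
{The Mellin--Bergman transform and the M\"untz--Sz\'asz problem
for the Bergman space: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peloso and Salvatori identified the range of the Mellin--Bergman
transform on the Bergman space of the disk $\Delta=\{|\z-1|<1\}$, and
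deduced a density condition under which the powers $\z^{z_j-1}$ are
complete in that space. We give short proofs of both results. The first
reduces to the equality of two Gram matrices. The second follows from
division by a finite Blaschke product and an estimate on two vertical
lines. This argument also lowers the density threshold from $2/\pi$ to
the optimal value $1/2$, and allows the exponents to approach the
imaginary axis.
\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

Let $\cR$ be the open right half-plane and let
$\Delta=\{\z:\,|\z-1|<1\}$. The Bergman space $A^2(\Delta)$ carries the
norm given by $\|f\|^2=\frac1\pi\iint_\Delta|f|^2\,dA$. Complex powers
are always taken with the principal branch. For $z=x+iy$ and
$\z\in\Delta$ we have $|\z^{z-1}|\le e^{\pi|y|/2}|\z|^{x-1}$, so that
$\z^{z-1}\in A^2(\Delta)$ whenever $z\in\cR$.

The \MS\ problem for the Bergman space, posed by S.~Krantz, M.~Peloso
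and C.~Stoppato \cite{KPS}, asks for which sequences $\{z_j\}$ in $\cR$
the powers $\z^{z_j-1}$ are complete, that is, span a dense subspace of
$A^2(\Delta)$. In \cite{PS}, Peloso and M.~Salvatori approached it by
means of the Mellin--Bergman transform
$$
M_\Delta f(z)=\la f,\z^{\ov z-1}\ra_{A^2(\Delta)}
=\frac1\pi\iint_\Delta f(\z)\,\ov\z^{\,z-1}\,dA(\z)\,,\qquad z\in\cR\,,
$$
and of the two spaces defined below. The purpose of this note is to give
simpler proofs of their main results.

We write $F_x(y)=F(x+iy)$ and denote by $\|\cdot\|_2$ the norm of
$L^2(dy)$. The Hardy space $H^2(S_b)$ of the strip $S_b=\{0<\Re z<b\}$
consists of the holomorphic functions with
$\sup_{0<x<b}\|F_x\|_2<\infty$. For such a function, $F_0$ denotes the
$L^2$ limit of $F_x$ as $x\to0^+$.

\begin{definition}[\cite{PS}]
A holomorphic function $F$ on $\cR$ belongs to
$\cM^2=\cM^2_\omega(\cR)$ if it lies in $H^2(S_b)$ for all $b>0$ and
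\begin{equation}\label{norm}
\|F\|_{\cM^2}^2=\sum_{n=0}^{\infty}\frac{2^n}{n!}\,\|F_{n/2}\|_2^2<\infty\,.
\end{equation}
The space $\cH$ consists of the functions $g$ for which
$2^{-z}\Gamma(1+z)g\in\cM^2$, and
$\|g\|_\cH=\|2^{-z}\Gamma(1+z)g\|_{\cM^2}$.
\end{definition}

The first result is Theorem 4 of \cite{PS}.

\begin{theorem}\label{iso-thm}
The map $(2\pi)^{-1/2}M_\Delta$ is an isometry of $A^2(\Delta)$ onto
$\cH$. The Hilbert space $\cH$ has reproducing kernel
$$
H(z,w)=\frac1{2\pi}\,\frac{\Gamma(z+\ov w)}{\Gamma(1+z)\Gamma(1+\ov w)}\,,
$$
and contains the polynomials as a dense subspace. Each $g\in\cH$ has
exponential type at most $\pi/2$: for every $\eps>0$,
$$
|g(z)|\le C_\eps\|g\|_\cH\,e^{\pi|z|/2}\,,\qquad \Re z\ge\eps\,.
$$
\end{theorem}

Two details of the formulation deserve comment. The factor
$(2\pi)^{-1/2}$ does not appear in the arXiv version of \cite{PS}, but
it is forced by the formula for $H$: we have $M_\Delta1=1$ and
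$H(\cdot,1)=1/(2\pi)$, whence $\|1\|_\cH^2=2\pi$. Also, the growth
estimate can only hold away from the imaginary axis, because $\cM^2$
contains functions such as $z^{-1/4}(1+z)^{-1}$.

A sequence is a \emph{set of uniqueness} for $\cM^2$ if the zero
function is the only element of $\cM^2$ vanishing on it.

\begin{theorem}\label{MS-thm}
Let $\{z_j\}$ be a sequence of distinct points of $\cR$. The powers
$\z^{z_j-1}$ are complete in $A^2(\Delta)$ if and only if $\{z_j\}$ is a
set of uniqueness for $\cM^2$. Both properties hold if
\begin{equation}\label{cond}
\limsup_{R\to\infty}\frac1{\log R}\sum_{|z_j|\le R}
\frac{\Re z_j}{1+|z_j|^2}>\frac12\,.
\end{equation}
In particular, they hold if $\inf_j|z_j|>0$ and
\begin{equation}\label{cond2}
\limsup_{R\to\infty}\frac1{\log R}\sum_{|z_j|\le R}\Re(1/z_j)>\frac12\,.
\end{equation}
In neither condition can $1/2$ be replaced by a smaller number.
\end{theorem}

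This contains Theorem 7 of \cite{PS}, which assumes $\inf_j\Re z_j>0$
and has $2/\pi$ in place of $1/2$ in \eqref{cond2}. It also contains
Theorem 6\,(ii) of \cite{PS}, and Theorems 1--3 of that paper are
recovered in Proposition \ref{mellin-prop}. Its remaining Theorems 5,
6\,(i) and 8 are neither used nor reproved here.

\medskip

The proof of Theorem \ref{iso-thm} in \cite{PS} goes through a conformal
map, the Paley--Wiener theorem for the Bergman space of a half-plane, a
beta-type integral from \cite{KPS} and Stirling's formula. Surjectivity
is obtained there, and again in \cite{PS2}, by constructing a dense
subspace of $\cM^2$ on which the Mellin transform can be inverted. The
uniqueness theorem is then derived from Theorem \ref{iso-thm} by means
of Carleman's formula and a translation of the zeros.

None of these steps is needed below. We test the transform on the
Bergman kernels rather than on the powers, so that Euler's integral for
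$\Gamma$ is the only one to be evaluated. The uniqueness theorem is
proved independently of Theorem \ref{iso-thm}, from two terms of the
series \eqref{norm}. Apart from elementary facts, we quote only the
classical description of $H^2(S_b)$, which is also the starting point of
\cite{PS}.

Several of the ideas have a long history. The counterpart of $M_\Delta$
for the Hardy space is due to T.~Kriete and D.~Trutt \cite{KT1,KT2}; see
also \cite{MRR} for the related Newton spaces, and \cite{GPR} for a
recent account. Producing a unitary operator from equal Gram matrices is
a standard device in the theory of reproducing kernels \cite{Ar}; it is
applied to the Laplace transform in \cite{Ne}, for instance. Blaschke
products are the usual tool in complex-analytic proofs of the \MS\
theorem, see \cite{Al}. The value $1/2$ is also to be expected. It goes
back to W.~Fuchs \cite{F1,F2} for separated positive sequences, and it
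is what Carleman's formula gives for functions of exponential type
$\pi/2$ in a half-plane, whose zeros were described by B.~Vinnitskii
\cite{V}. Our Lemma \ref{key} is an elementary substitute for that
formula.

\section{The space $\cM^2$ and the Mellin transform}

We shall use Euler's integral in the form
\begin{equation}\label{euler}
\int_0^\infty t^{z-1}e^{-pt}\,dt=\Gamma(z)\,p^{-z}\,,\qquad z,p\in\cR\,,
\end{equation}
and we normalize the Mellin transform by
$$
M\vp(z)=\frac1{\sqrt{2\pi}}\int_0^\infty\vp(t)\,t^{z-1}\,dt\,.
$$
The following is the Paley--Wiener theorem for a strip
\cite[Chapter I]{PW}, written in the variable $t=e^\xi$.

\begin{thm}[Paley--Wiener]\label{PW}
A function $F$ belongs to $H^2(S_b)$ if and only if $F=M\vp$ on $S_b$
for some $\vp\in L^2\big((0,\infty),(1+t^{2b})\,dt/t\big)$. In that case
$\vp$ is unique, $F_x$ has $L^2$ limits $F_0$ and $F_b$ at the edges of
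the strip, and
\begin{equation}\label{planch}
\|F_x\|_2^2=\int_0^\infty|\vp(t)|^2\,t^{2x}\,\frac{dt}t\,,
\qquad 0\le x\le b\,.
\end{equation}
\end{thm}

Set $\cL=L^2\big((0,\infty),e^{2t}\,dt/t\big)$.

\begin{prop}\label{mellin-prop}
The transform $M$ is an isometry of $\cL$ onto $\cM^2$. Hence $\cM^2$ is
a Hilbert space, and its reproducing kernel is
$K(z,w)=\frac1{2\pi}\,2^{-z-\ov w}\,\Gamma(z+\ov w)$.
\end{prop}

\begin{proof}
By Theorem \ref{PW}, the functions lying in every $H^2(S_b)$ are exactly
the $F=M\vp$ with $\int_0^\infty|\vp|^2t^n\,dt/t<\infty$ for all
integers $n\ge0$. For these, \eqref{planch} and monotone convergence
give
$$
\sum_{n=0}^\infty\frac{2^n}{n!}\,\|F_{n/2}\|_2^2
=\int_0^\infty|\vp(t)|^2\sum_{n=0}^\infty\frac{(2t)^n}{n!}\,\frac{dt}t
=\|\vp\|_\cL^2\,.
$$
Since every $\vp\in\cL$ satisfies the above integrability conditions,
the first assertion follows. Next, $M\vp(w)=\la\vp,e_w\ra_\cL$, where
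$e_w(t)=(2\pi)^{-1/2}t^{\ov w}e^{-2t}\in\cL$. Thus $K(\cdot,w)=Me_w$,
which is computed by \eqref{euler}.
\end{proof}

\section{The range of the Mellin--Bergman transform}

\begin{proof}[Proof of Theorem \ref{iso-thm}]
For $w\in\Delta$, that is, for $\Re(2/w)>1$, put
$$
k_w(\z)=\frac1{(\z+\ov w-\z\ov w)^2}\,,\qquad
\vp_w(t)=\frac{2t}{\ov w^{\,2}}\,e^{-2t/\ov w}\,.
$$
Since $\z+\ov w-\z\ov w=1-(\z-1)(\ov w-1)$, the function $k_w$ is the
reproducing kernel of $A^2(\Delta)$ at $w$. By \eqref{euler},
$\vp_w\in\cL$ and, for $v,w\in\Delta$,
$$
\la\vp_w,\vp_v\ra_\cL
=\frac4{\ov w^{\,2}v^2}\int_0^\infty t\,e^{-2t(1/\ov w+1/v-1)}\,dt
=\frac1{(v+\ov w-v\ov w)^2}=\la k_w,k_v\ra\,.
$$
The $k_w$ are complete in $A^2(\Delta)$, and the $\vp_w$ are complete in
$\cL$. Indeed, let $\vp\in\cL$ be orthogonal to all of them. Taking
$2/w=2+iy$, we get $\int_0^\infty\vp(t)e^{-iyt}\,dt=0$ for all real $y$.
As $\vp\in L^1(0,\infty)$ by the Cauchy--Schwarz inequality, $\vp=0$.

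Therefore $k_w\mapsto\vp_w$ extends to a unitary operator
$U:A^2(\Delta)\to\cL$. We claim that
\begin{equation}\label{factor}
2^{-z}\Gamma(1+z)\,M_\Delta f(z)=\sqrt{2\pi}\,M(Uf)(z)\,,
\qquad f\in A^2(\Delta),\ z\in\cR\,.
\end{equation}
For fixed $z$ both sides are bounded linear functionals of $f$, so it
suffices to take $f=k_w$. Then both sides equal
$2^{-z}\Gamma(1+z)\,\ov w^{\,z-1}$, the left by the reproducing property
and the right by \eqref{euler}.

By \eqref{factor} and Proposition \ref{mellin-prop},
$(2\pi)^{-1/2}M_\Delta$ maps $A^2(\Delta)$ isometrically onto $\cH$. The
kernel of $\cH$ is $K(z,w)$ divided by $2^{-z}\Gamma(1+z)$ and by
$2^{-\ov w}\Gamma(1+\ov w)$, which is $H(z,w)$.

The functions $(\z-1)^n$, $n\ge0$, form an orthogonal basis of
$A^2(\Delta)$, with squared norms $1/(n+1)$. The binomial series of
$\z^{\ov z-1}$ shows that $M_\Delta$ sends $(\z-1)^n$ to
$\frac1{n+1}\binom{z-1}n$, a polynomial of degree exactly $n$. Hence the
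polynomials lie in $\cH$ and are dense there.

Finally, $|\z^u|\le e^{\pi|u|/2}$ for $\z\in\Delta$ and $\Re u\ge0$. If
$|\z|\le1$, this holds because $|\arg\z|<\pi/2$. If $|\z|>1$, then
$|\arg\z|<\pi/3$ and $0<\log|\z|<\log2$, so that $|\log\z|<\pi/2$. With
$u=\ov z-\eps$ we obtain, for $\Re z\ge\eps$,
\[
|M_\Delta f(z)|\le\|f\|\,\|\z^{\ov z-1}\|
\le\|f\|\,\|\z^{\eps-1}\|\,e^{\pi|z|/2}\,.\qedhere
\]
\end{proof}

\section{Sets of uniqueness and complete sets of powers}

Theorem \ref{MS-thm} rests on an inequality involving only finitely many
zeros, which may be repeated according to multiplicity.

\begin{lem}\label{key}
Let $R\ge1$ and let $N\ge2R$ be an integer. Suppose that
$\|F\|_{\cM^2}\le1$ and that $F$ vanishes at points
$z_1,\dots,z_m\in\cR$ with $|z_j|\le R$. Put $x_j=\Re z_j$ and
$s=\sum_j x_j/(1+|z_j|^2)$. Then
\begin{equation}\label{key-est}
|F(a)|\le\frac1{\sqrt a}\,\Big(N\,e^{-(2-8R^2/N^2)\,s}\Big)^a\,,
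\qquad 0<a\le1\,.
\end{equation}
\end{lem}

\begin{proof}
The terms $n=0$ and $n=2N$ in \eqref{norm}, together with
$(2N)!\le(2N)^{2N}$, give
\begin{equation}\label{two-lines}
\|F_0\|_2\le1\,,\qquad\|F_N\|_2\le N^N\,.
\end{equation}
Let
$$
B(z)=\prod_{j=1}^m\frac{z-z_j}{z+\ov z_j}\,,\qquad
T=N\,e^{8R^2s/N^2}\,,\qquad
G(z)=\frac{F(z)}{T^zB(z)}\,.
$$
The function $G$ is holomorphic in $\cR$. It belongs to $H^2(S_N)$,
since $T^{-z}/B$ is bounded on $S_N$ outside small disks around the
$z_j$.

On the line $\Re z=0$ we have $|B|=1$. On the line $\Re z=N$ we have
$|z-z_j|\ge N/2$ and $|z+\ov z_j|\le|z-z_j|+2x_j$. Since
$\sum_jx_j\le2R^2s$, on this line
$$
\frac1{|B(z)|}\le\prod_{j=1}^m\Big(1+\frac{4x_j}N\Big)
\le e^{8R^2s/N}=\Big(\frac TN\Big)^N\,.
$$
Thus \eqref{two-lines} yields $\|G_0\|_2\le1$ and $\|G_N\|_2\le1$. Write
$G=M\vp$ as in Theorem \ref{PW} and split the integral at $t=1$. By the
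Cauchy--Schwarz inequality and \eqref{planch},
$$
|G(a)|\le\frac1{\sqrt{2\pi}}
\bigg(\frac{\|G_0\|_2}{\sqrt{2a}}+\frac{\|G_N\|_2}{\sqrt{2(N-a)}}\bigg)
\le\frac1{\sqrt a}\,.
$$
It remains to estimate $B(a)$. With $u_j=2ax_j/(a^2+|z_j|^2)\in(0,1]$,
$$
|B(a)|^2=\prod_{j=1}^m\frac{1-u_j}{1+u_j}
\le e^{-2\sum_ju_j}\le e^{-4as}\,,
$$
where the last step uses $a\le1$. Now \eqref{key-est} follows from
$F(a)=T^aB(a)G(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MS-thm}]
A function $f$ is orthogonal to $\z^{z_j-1}$ exactly when
$M_\Delta f(\ov z_j)=0$. Since $\cM^2$ is invariant under
$F\mapsto\ov{F(\ov z)}$, the stated equivalence follows from Theorem
\ref{iso-thm}.

Assume \eqref{cond}, and let $F$ vanish on $\{z_j\}$, with
$\|F\|_{\cM^2}\le1$. Fix $c>1/2$ smaller than the left side of
\eqref{cond}, and then $A>2$ such that $\gamma=(2-8/A^2)\,c>1$. For
arbitrarily large $R$, we can select finitely many $z_j$ with
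$|z_j|\le R$ and $s\ge c\log R$. Lemma \ref{key} with
$N=\lceil AR\rceil$ gives
$$
|F(a)|\le\frac1{\sqrt a}\,\Big(\frac{AR+1}{R^\gamma}\Big)^a\,,
\qquad0<a\le1\,.
$$
Letting $R\to\infty$, we see that $F$ vanishes on $(0,1]$, hence
identically.

Suppose next that $\inf_j|z_j|>0$. The ratio of corresponding terms in
\eqref{cond} and \eqref{cond2} is $|z_j|^2/(1+|z_j|^2)$, which is
bounded away from $0$. So for each $R$ the two sums are both finite or
both infinite. If they are always finite, the points in a fixed disk
affect neither upper limit, and outside a large disk the ratio is close
to $1$. In either case the two upper limits are equal.

To see that $1/2$ is optimal, let $0<\theta<\pi/2$ and $z_j=j\pi/\theta$
for $j\ge1$. Both upper limits equal $\theta/\pi$. The point
$w=e^{i\theta}\cos\theta$ lies in $\Delta$, and
$f\mapsto wf(w)-\ov wf(\ov w)$ is a nonzero bounded functional on
$A^2(\Delta)$. Its value at $\z^{z-1}$ is
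$2i(\cos\theta)^z\sin(\theta z)$, which vanishes at every $z_j$. Hence
these powers are not complete.
\end{proof}

\begin{remark}
In \cite{PS2} the norm \eqref{norm} is generalized to
$\sum_n\frac{\alpha^n}{n!}\|F_{\rho n/2}\|_2^2$, with $\alpha,\rho>0$,
and it is asked whether the Carleman-type bound for zero-sets extends to
the resulting spaces. The proof above shows that it does. For
$N=\rho n/2$, the second bound in \eqref{two-lines} becomes
$\|F_N\|_2\le\big(2N/(\alpha\rho)\big)^{N/\rho}$. Replacing the factor
$N$ in front of the exponential, in $T$ and in \eqref{key-est}, by
$\big(2N/(\alpha\rho)\big)^{1/\rho}$, we find that \eqref{cond} with
$1/(2\rho)$ in place of $1/2$ is sufficient for uniqueness.
\end{remark}

\end{document}
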